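\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pv}{p.v.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbf{S}^1}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}

\title{On the range of the two dimensional attenuated Doppler transform:\\ a proof by first integrals}
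\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Sadiq--Tamasan range characterization of the attenuated and non-attenuated Doppler transform on a strictly convex planar domain. It rests on one identity: the Bukhgeim--Cauchy integral of a boundary function is the sequence of Fourier modes of an explicit function that is constant along chords. No result from the theory of $A$-analytic maps is used. We also correct an auxiliary regularity assertion in the original statement.
\end{abstract}

\section{Introduction}

The attenuated $X$-ray transform in the plane was inverted by Arbuzov, Bukhgeim and Kazantsev \cite{ABK}, using Bukhgeim's $A$-analytic maps \cite{Bu}, and by Novikov \cite{No1}, who also found range conditions \cite{No2}. Novikov's formula was rederived in \cite{Na,BS}, and both approaches are surveyed in \cite{Fi}. For the $X$-ray transform of vector fields, called the Doppler transform, attenuated inversion formulas in a disc appear in \cite{KB}. On simple surfaces the range has been described through the scattering relation, in \cite{PU} without attenuation and in \cite{AMU} with attenuation.

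Sadiq and Tamasan \cite[Theorems 3.1 and 4.1]{ST2} characterized Doppler data on a strictly convex planar domain by means of a Hilbert transform $\HT$ for sequence valued maps. Their proof relies on the Cauchy formula for $A$-analytic maps and on the description of their traces in \cite{ST1}. To these it adds an inductive construction of the positive odd Fourier modes, a conjugation lemma, and convolution identities for the modes of an integrating factor. The extensions to higher order tensors \cite{SST,OS} use the same theory.

We reprove both theorems by a shorter route. To a boundary function $\gamma$ we attach a first integral $\Psi\gamma$, that is, a function constant along chords. On each chord it is the mean of the two endpoint values of $\gamma$, plus $i/2$ times the classical Hilbert transform of their difference. A computation in polar coordinates shows that the Fourier modes of $\Psi\gamma$ form the Bukhgeim--Cauchy integral of $\gamma$. The range conditions therefore say that certain modes of $\Psi\gamma$ and $\gamma$ agree at the boundary. Necessity then follows by integrating along a chord, and sufficiency by truncating a Fourier series. This replaces all the tools just listed. The only results we quote are the classical theorems of Bernstein and of Plemelj--Privalov.

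Several ingredients are borrowed. Expressions of the same form as $\Psi\gamma$ occur in Novikov's formula. Lemma \ref{L:main}(i) is essentially the known lemma on the integrating factor \cite{Na,Fi,BS}. Removing half of the modes of a transport solution by subtracting a first integral is an idea used in \cite{SU}; see also \cite{KB}. The polar form \eqref{polar} and its use at the boundary come from \cite{ST1}, and our final formulas for the vector field are those of \cite{ST2}. The contribution here is to base the whole characterization on Lemma \ref{L:main}(ii), which we have not seen stated.

Our classes of data contain those of \cite{ST2}, and we do not need the curvature bound assumed in \cite{ST1}. One auxiliary clause differs. It is asserted in \cite{ST2} that every $C_0^{1,\alpha}$ field has some data in $C^\alpha(\Gamma;C^{1,\alpha}(\sph))$. Section \ref{S:reg} shows that this is false. We prove instead that there are data which are jointly $C^{1,\alpha}$, and our theorems cover both kinds of data.

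Throughout, $1/2<\alpha<1$, and $\Omega\subset\R^2=\mathbb{C}$ is a bounded strictly convex domain. Its boundary $\Gamma$ is $C^1$ and oriented counterclockwise, with outer normal $\nu$. A function is in $C_0^{k,\alpha}(\ol\Omega)$ if its extension by zero is in $C^{k,\alpha}(\R^2)$. We write $\theta=e^{i\varphi}\in\sph$ and $\theta^\perp=i\theta$, and identify a real vector field $\bF$ with $F_1+iF_2$, so that $\theta\cdot\bF=\re(\ol\theta\,\bF)$. For $z\in\ol\Omega$, the chord through $z$ in the direction $\theta$ runs from $z^-_\theta$ to $z^+_\theta$. By strict convexity, these endpoints are continuous on $\ol\Omega\times\sph$. The divergent beam, Radon and Hilbert transforms are
\begin{gather*}
Df(z,\theta)=\int_0^\infty f(z+t\theta,\theta)\,dt,\qquad
Rf(s,\theta)=\int_\R f(s\theta^\perp+t\theta,\theta)\,dt,\\
Hk(s)=\frac1\pi\pv\int_\R\frac{k(\sigma)}{s-\sigma}\,d\sigma .
\end{gather*}
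We put $X=\theta\cdot\nabla$, and the attenuation $a\in C_0^{2,\alpha}(\ol\Omega)$ is real valued.

\begin{definition}\label{D:data}
Let $\bF\in C(\Omega;\R^2)$. We call $g$ \emph{Doppler data} of $\bF$, and write $g\in\D_a\bF$, if $g$ is the trace on $\Gamma\times\sph$ of a real valued $u\in C(\ol\Omega\times\sph)$ with
\begin{equation}\label{transport}
Xu+au=\theta\cdot\bF\quad\text{in }\Omega\times\sph .
\end{equation}
\end{definition}

Since $u$ and $\bF$ are continuous, it makes no difference whether \eqref{transport} is read along every chord or in distributions. Integrating it gives
\begin{equation}\label{chord}
g(z^+_\theta,\theta)-[e^{-Da}g](z^-_\theta,\theta)=\int_{[z^-_\theta,z^+_\theta]}(\theta\cdot\bF)\,e^{-Da}\,dt ,
\end{equation}
where the integral may be improper if $\bF$ is unbounded. Conversely, if $\bF\in C(\ol\Omega;\R^2)$ and a continuous real $g$ satisfies \eqref{chord}, then solving \eqref{transport} from the value $g(z^-_\theta,\theta)$ shows that $g\in\D_a\bF$. Both descriptions are used in \cite{ST2}.

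\section{Basic properties of the first integral}

We write $w=\sum w_n\theta^n$ for the Fourier series in $\theta$, and $Pw=\sum_{n\le-1}w_n\theta^n$. We say that $w$ \emph{has modes $\ge k$} if $w_n=0$ for $n<k$. With the Cauchy--Riemann operators $\partial$ and $\dbar$, we have $X=\ol\theta\,\dbar+\theta\,\partial$, and so
\begin{equation}\label{modes}
(Xw)_n=\dbar w_{n+1}+\partial w_{n-1}.
\end{equation}
Let $\W^m$ be the Banach algebra of functions on $\sph$ with norm $\sum(1+|n|)^m|w_n|$, and let $\W=\W^0$. We quote two facts.
\begin{itemize}
\item Bernstein's theorem \cite[Chapter I, \S6]{Ka}: for $\beta>1/2$, the space $C^{m,\beta}(\sph)$ embeds continuously in $\W^m$.
\item The Plemelj--Privalov theorem \cite[Chapter 2]{Mu}: if $b\in C^\epsilon(\Gamma)$ with $0<\epsilon<1$, then $\frac1{2\pi i}\int_\Gamma\frac{b\,d\zeta}{\zeta-z}$ extends continuously from $\Omega$ to $\ol\Omega$ and is bounded by $C\|b\|_{C^\epsilon}$. Its value at $\xi\in\Gamma$ is $\frac12b(\xi)+\frac1{2\pi i}\pv\int_\Gamma\frac{b\,d\zeta}{\zeta-\xi}$.
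\end{itemize}

Our data lie in the algebras
\[
\G^m=\Big\{\gamma\in C^\alpha(\Gamma;\W):\ \sup_{\zeta\in\Gamma}\|\gamma(\zeta,\cdot)\|_{\W^m}<\infty\Big\},\qquad m=1,2.
\]
By Bernstein's theorem, they contain the classes used in \cite{ST2}:
\[
C^\alpha(\Gamma;C^{1,\alpha}(\sph))\subset\G^1,\qquad
C^\alpha(\Gamma;C^{1,\alpha}(\sph))\cap C^0(\Gamma;C^{2,\alpha}(\sph))\subset\G^2 .
\]
For the same reason, $\G^1$ contains the traces of $C^{1,\alpha}$ functions on $\R^2\times\sph$. If $\bF\in C_0^{1,\alpha}(\ol\Omega;\R^2)$, then
\begin{equation}\label{explicit}
u(z,\theta)=\int_{-\infty}^0\theta\cdot\bF(z+t\theta)\exp\Big(-\int_t^0a(z+s\theta)\,ds\Big)dt
\end{equation}
is such a function, and it solves \eqref{transport}. Hence $\D_a\bF\cap\G^1\ne\emptyset$.

\begin{definition}
For $\gamma\in\G^1$, $n\in\mathbb{Z}$ and $z\in\Omega$, the Bukhgeim--Cauchy integral is
\begin{equation}\label{B}
(\B\gamma)_n(z)=\frac1{2\pi i}\int_\Gamma\frac{\gamma_n(\zeta)\,d\zeta}{\zeta-z}
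+\frac1{2\pi i}\int_\Gamma\Big\{\frac{d\zeta}{\zeta-z}-\frac{d\ol\zeta}{\ol\zeta-\ol z}\Big\}
\sum_{j\ge1}\gamma_{n-2j}(\zeta)\Big(\frac{\ol\zeta-\ol z}{\zeta-z}\Big)^j .
\end{equation}
For $\xi\in\Gamma$, we define $(\HT\gamma)_n(\xi)$ as $2i$ times the right side of \eqref{B} at $z=\xi$, with a principal value in the first integral.
\end{definition}

These are the operators $\B$ and $\HT$ of \cite{ST2}, applied to the sequence $\langle\gamma_n,\gamma_{n-2},\gamma_{n-4},\dots\rangle$. For $\gamma\in\G^1$, every such sequence is H\"older continuous in $l_1$ and bounded in $l_1$ with weight $j$ on the $j$-th entry. In the notation of \cite{ST2}, it belongs to $l^{1,1}_\infty(\Gamma)\cap C^\alpha(\Gamma;l_1)$. The range conditions are instances of
\begin{equation*}
\gamma_n+i(\HT\gamma)_n=0\quad\text{on }\Gamma. \tag{$\mathrm{C}_n$}
\end{equation*}

\begin{lemma}\label{L:B}
Let $\gamma\in\G^m$, where $m=1$ or $2$.

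(i) Each $(\B\gamma)_n$ extends continuously to $\ol\Omega$. Its trace is $\gamma_n$ if and only if $(\mathrm{C}_n)$ holds.

(ii) The functions $(\B\gamma)_n$ with $n\le-1$ are bounded in $C^m$ on compact subsets of $\Omega$, uniformly in $n$.

(iii) If $m=2$, then $\sum_{n\le-1}\sup_\Omega|(\B\gamma)_n|<\infty$.
\end{lemma}

\begin{proof}
(i) Write $\zeta-z=re^{i\psi}$, and abbreviate $z^+_{e^{i\psi}}$ to $z^+_\psi$. The braces in \eqref{B} equal $2i\,d\psi$, so the second term is
\begin{equation}\label{polar}
\frac1\pi\int_0^{2\pi}\sum_{j\ge1}\gamma_{n-2j}(z^+_\psi)\,e^{-2ij\psi}\,d\psi .
\end{equation}
This is continuous on $\ol\Omega$. At $z=\xi\in\Gamma$, the outward directions have $\xi^+_\psi=\xi$. They contribute nothing, because $e^{-2ij\psi}$ has integral zero over a half circle. The inward directions parametrize $\Gamma\setminus\{\xi\}$, and give the second term of \eqref{B} at $z=\xi$. Applying Plemelj--Privalov to the first term, we find that the trace is $\frac12(\gamma_n-i(\HT\gamma)_n)$.

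(ii) On a compact subset of $\Omega$, the $z$-derivatives of order at most $m$ of the $j$-th kernel in \eqref{B} are $O(j^m)$. For $n\le-1$ we have $\sum_jj^m\int_\Gamma|\gamma_{n-2j}||d\zeta|\le\int_\Gamma\|\gamma\|_{\W^m}|d\zeta|$, so we may differentiate termwise with a bound independent of $n$.

(iii) The term \eqref{polar} is at most $2\sup_\Gamma\sum_{k\le n}|\gamma_k|=O(n^{-2})$. The Cauchy integral is at most
\[
C\|\gamma_n\|_{C^{\alpha/4}}\le C'\|\gamma_n\|_\infty^{3/4}\|\gamma_n\|_{C^\alpha}^{1/4}=O(|n|^{-3/2}).\qedhere
\]
\end{proof}

We now introduce the two functions on which the proof rests. For a boundary function $\gamma$, let
\[
J\gamma(s,\theta)=\gamma(z^+_\theta,\theta)-\gamma(z^-_\theta,\theta),\qquad s=z\cdot\theta^\perp,\quad z\in\ol\Omega,
\]
and let $J\gamma=0$ on lines that miss $\ol\Omega$. For a source $f(z,\theta)$ with compact support, and for $\gamma\in\G^1$, define
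\begin{align}
Tf(z,\theta)&=Df(z,\theta)-\tfrac12(I-iH)Rf(z\cdot\theta^\perp,\theta), &&z\in\R^2,\label{T}\\
\Psi\gamma(z,\theta)&=\gamma(z^+_\theta,\theta)-\tfrac12(I-iH)J\gamma(z\cdot\theta^\perp,\theta), &&z\in\Omega.\label{Psi}
\end{align}
Here $H$ acts in the variable $s$. Clearly $XTf=-f$, and $\Psi\gamma$ is constant along chords.

\begin{lemma}\label{L:main}
(i) Let $f\in C^\alpha(\R^2;\W)$ have compact support. Then
\[
Tf=\sum_k\theta^k\,Tf_k,\qquad Tf_k=2\sum_{n>0\text{ odd}}(Df_k)_n\theta^n .
\]
In particular, if $f$ has modes $\ge k$, then $Tf$ has modes $\ge k+1$.

(ii) Let $\gamma\in\G^1$. Then $\Psi\gamma$ is locally bounded in $\Omega\times\sph$, and
\[
(\Psi\gamma)_n=(\B\gamma)_n\quad\text{in }\Omega,\qquad n\in\mathbb{Z}.
\]
\end{lemma}

\begin{proof}
For a $2\pi$-periodic function $q\in C^\epsilon$, consider
\begin{align*}
S_1q(\varphi)&=\frac{q(\varphi)-q(\varphi+\pi)}2+\frac i{2\pi}\int_0^\pi\frac{q(\varphi-\tau)-q(\varphi+\tau)}{\sin\tau}\,d\tau,\\
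S_2q(\varphi)&=\frac{q(\varphi)+q(\varphi+\pi)}2+\frac i{2\pi}\int_0^\pi\frac{q(\varphi-\tau)-q(\varphi+\tau)}{\tan\tau}\,d\tau .
\end{align*}
The integrals converge absolutely, and both expressions are bounded by $C\|q\|_{C^\epsilon}$. Recall that $\frac1\pi\int_0^\pi\frac{\sin n\tau}{\sin\tau}d\tau$ equals $\sgn n$ for odd $n$ and $0$ for even $n$. The same holds with $\tan\tau$ in the denominator and the parities exchanged. Hence, by Fubini's theorem,
\begin{equation}\label{S}
S_1q=2\sum_{n>0\text{ odd}}q_n\theta^n,\qquad S_2q=q_0+2\sum_{n>0\text{ even}}q_n\theta^n .
\end{equation}

Suppose first that $f\in C^\epsilon$ does not depend on $\theta$. Fix $z$ and put $q=Df(z,\cdot)$, so that $Rf(z\cdot\theta^\perp,\theta)=q(\varphi)+q(\varphi+\pi)$. In the polar coordinates $t+i\sigma=re^{i\tau}$,
\begin{align*}
HRf(z\cdot\theta^\perp,\theta)&=\frac1\pi\int_0^\infty\!\!\int_\R\frac{f(z+t\theta-\sigma\theta^\perp)-f(z+t\theta+\sigma\theta^\perp)}{\sigma}\,dt\,d\sigma\\
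&=\frac1\pi\int_0^\pi\frac{q(\varphi-\tau)-q(\varphi+\tau)}{\sin\tau}\,d\tau .
\end{align*}
The double integral converges absolutely. Therefore
\begin{equation}\label{TS}
Tf(z,\cdot)=S_1q .
\end{equation}

Suppose next that $\gamma=b\in C^\epsilon(\Gamma)$ does not depend on $\theta$. Fix $z\in\Omega$ and put $q(\psi)=b(z^+_\psi)$. This is a $C^\epsilon$ function, since $z^+_\psi$ is $C^1$ in $\psi$. For $\zeta=z+re^{i\psi}\in\Gamma$, let $\sigma=(\zeta-z)\cdot\theta^\perp=r\sin(\psi-\varphi)$. This coordinate increases along the arc where $\theta\cdot\nu>0$ and decreases along the opposite arc. Thus
\[
\frac i2HJb(z\cdot\theta^\perp,\theta)=\frac1{2\pi i}\pv\int_\Gamma b\,\frac{d\sigma}\sigma
=\frac1{2\pi i}\int_\Gamma b\,\frac{dr}r+\frac1{2\pi i}\pv\int_0^{2\pi}\frac{q(\psi)\,d\psi}{\tan(\psi-\varphi)} .
\]
The principal values in $\sigma$ and in $\psi$ agree, because $\sigma$ is a $C^1$ function of $\psi$ with simple zeros. Adding the mean $\frac12(q(\varphi)+q(\varphi+\pi))$ of the endpoint values gives
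\begin{equation}\label{PsiS}
\Psi b(z,\cdot)=\frac1{2\pi i}\int_\Gamma b\,\frac{dr}r+S_2q .
\end{equation}
Since $d\zeta/(\zeta-z)=dr/r+i\,d\psi$, it follows from \eqref{S} that $\Psi b$ has only the modes
\begin{equation}\label{Psib}
(\Psi b)_0=\frac1{2\pi i}\int_\Gamma\frac{b\,d\zeta}{\zeta-z},\qquad
(\Psi b)_{2j}=\frac1\pi\int_0^{2\pi}b(z^+_\psi)\,e^{-2ij\psi}\,d\psi\quad(j\ge1).
\end{equation}

Now let $f$ and $\gamma$ be general. Their partial Fourier sums converge uniformly in $\W$, by compactness, and are bounded in the $\W$-valued $C^\alpha$ norm. So they converge in the $\W$-valued $C^{\alpha/2}$ norm. The operators $T$ and $\Psi$ act for each $\theta$ separately. By \eqref{TS} and \eqref{PsiS}, their values are bounded, locally uniformly in $z$, by the $C^{\alpha/2}$ norm of the input. Hence
\[
Tf=\sum_k\theta^k\,Tf_k,\qquad\Psi\gamma=\sum_k\theta^k\,\Psi\gamma_k
\]
locally uniformly. Part (i) follows from \eqref{S} and \eqref{TS}. Moreover $(\Psi\gamma)_n=\sum_{j\ge0}(\Psi\gamma_{n-2j})_{2j}$, and this is $(\B\gamma)_n$ by \eqref{Psib} and \eqref{polar}.
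\end{proof}

\begin{corollary}\label{C:nec}
Let $f\in C^\alpha(\R^2;\W)$ vanish outside $\Omega$. Let $v\in C(\ol\Omega\times\sph)$ solve $Xv=f$ and have trace $\gamma\in\G^1$. Then
\begin{equation}\label{key}
v+Tf=\Psi\gamma\quad\text{in }\Omega\times\sph,
\end{equation}
and $(\mathrm{C}_n)$ holds for every $n$ such that $(Tf)_n\equiv0$.
\end{corollary}

\begin{proof}
Integration along chords gives $v(z,\theta)+Df(z,\theta)=\gamma(z^+_\theta,\theta)$ and $Rf=J\gamma$. This proves \eqref{key}. If $(Tf)_n\equiv0$, then $(\B\gamma)_n=v_n$ has trace $\gamma_n$, and Lemma \ref{L:B}(i) applies.
\end{proof}

\section{Range characterization of the Doppler transform}

In this section $a=0$. The conditions of \cite{ST2} are
\begin{equation}\label{cond0}
[I+i\HT]\bg^{even}=0,\qquad[I+i\HT]\bg^{2m-1}=0\quad(m\ge1),
\end{equation}
where $\bg^{even}=\langle g_{-2},g_{-4},\dots\rangle$ and $\bg^{2m-1}=\langle g_{2m-1},g_{2m-3},\dots\rangle$. In components, they say that $g$ satisfies $(\mathrm{C}_n)$ for all even $n\le-2$ and for all odd $n$.

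\begin{theorem}[cf. {\cite[Theorem 3.1]{ST2}}]\label{T:0}
(i) If $\bF\in C_0^{1,\alpha}(\ol\Omega;\R^2)$, then $\D_0\bF\cap\G^1$ is nonempty, and all its elements satisfy \eqref{cond0}.

(ii) If $g\in\G^2$ is real valued and satisfies \eqref{cond0}, then $g\in\D_0\bF$ for some $\bF\in C(\Omega;\R^2)$.
\end{theorem}

\begin{proof}
(i) Data exist by \eqref{explicit}. The source $f=\theta\cdot\bF$ has only the modes $\pm1$. By Lemma \ref{L:main}(i), $Tf$ has only even nonnegative modes. Corollary \ref{C:nec} now gives \eqref{cond0}.

(ii) Put $w=\Psi g$, so that $Xw=0$. By Lemmas \ref{L:main}(ii) and \ref{L:B}(i), the mode $w_n$ has trace $g_n$ for all even $n\le-2$ and all odd $n$. Since $g$ is real,
\[
M:=\re w=\tfrac12\big(g(z^+_\theta,\theta)+g(z^-_\theta,\theta)\big),
\]
which is continuous on $\ol\Omega\times\sph$. For odd $n$, the mode $M_n=\frac12(w_n+\ol{w_{-n}})$ has trace $g_n$. Thus the odd part $M^{odd}=\frac12(M(z,\theta)-M(z,-\theta))$ is constant along chords, and its trace is the odd part of $g$.

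By Lemma \ref{L:B}(iii), $U=\sum_{j\ge1}w_{-2j}\theta^{-2j}$ is continuous on $\ol\Omega\times\sph$. From $Xw=0$ and \eqref{modes} we get $XU=\ol\theta\,\partial w_{-2}$, and $w_{-2}\in C^2(\Omega)$ by Lemma \ref{L:B}(ii). Let $u_0$ be the harmonic extension of $g_0$. Then
\[
u=M^{odd}+u_0+2\re U
\]
has trace $g$, and $Xu=\theta\cdot\bF$ with $\bF=2(\dbar u_0+\partial w_{-2})\in C(\Omega;\R^2)$.
\end{proof}

\noindent\textbf{Remark.} The odd conditions in \eqref{cond0} say exactly that the odd part $g^{odd}$ takes the same value at the two ends of each chord. One implication was just shown. Conversely, if $Jg^{odd}=0$, then $\Psi g^{odd}=g^{odd}(z^+_\theta,\theta)$ has trace $g^{odd}$.

\section{Range characterization of the attenuated Doppler transform}

Now let $a>0$ in $\Omega$. The integrating factor used in \cite{ST2} is $e^{-h}$, where
\[
h=Ta=Da-\tfrac12(I-iH)Ra,\qquad Xh=-a .
\]

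\begin{lemma}\label{L:h}
The functions $e^{\pm h}$ have modes $\ge0$. The maps $z\mapsto e^{\pm h}(z,\cdot)$ are $C^2$ with values in $\W$, and are locally bounded in $\W^2$. In particular, their traces belong to $\G^2$.
\end{lemma}

\begin{proof}
The function $Da$ is locally $C^{2,\alpha}$ on $\R^2\times\sph$. So $z\mapsto Da(z,\cdot)$ is locally bounded in $C^{2,\alpha}(\sph)$, and it is $C^2$ with values in $C^\beta(\sph)$ for $1/2<\beta<\alpha$. By Bernstein's theorem, it has both stated regularity properties. So does $h=2\sum_{n>0\text{ odd}}(Da)_n\theta^n$, where we used Lemma \ref{L:main}(i). It remains to exponentiate in the Banach algebras $\W$ and $\W^2$.
\end{proof}

Given $g\in\G^m$, put
\[
\gamma=e^{-h}g\in\G^m,\qquad w=e^h\,\Psi\gamma .
\]
Then $(X+a)w=0$. If $e^h=\sum_{j\ge0}\beta_j\theta^j$, Lemma \ref{L:main}(ii) gives
\begin{equation}\label{wn}
w_n=\sum_{j\ge0}\beta_j\,(\B\gamma)_{n-j}.
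\end{equation}
For $n\le-1$, Lemmas \ref{L:h} and \ref{L:B}(ii) allow $m$ termwise differentiations, so $w_n\in C^m(\Omega)$.

The function $w_{-1}$ is the one called $u_{-1}$ in \cite[Theorem 4.1]{ST2}, where, as in the proof given there, $\B$ acts on the even and odd modes separately. With $\bg_h^{even}=\langle\gamma_{-2},\gamma_{-4},\dots\rangle$ and $\bg_h^{odd}=\langle\gamma_{-1},\gamma_{-3},\dots\rangle$, the conditions of that theorem are
\begin{gather}
[I+i\HT]\bg_h^{even}=0,\qquad[I+i\HT]\bg_h^{odd}=0,\label{cond1}\\
g_0(\zeta)=\lim_{\Omega\ni z\to\zeta}\frac{-2\re\partial w_{-1}(z)}{a(z)},\qquad\zeta\in\Gamma.\label{cond2}
\end{gather}
Thus \eqref{cond1} says that $\gamma$ satisfies $(\mathrm{C}_n)$ for all $n\le-1$.

\begin{theorem}[cf. {\cite[Theorem 4.1]{ST2}}]\label{T:a}
Let $a\in C_0^{2,\alpha}(\ol\Omega)$ be positive in $\Omega$.

(i) If $\bF\in C_0^{1,\alpha}(\ol\Omega;\R^2)$, then $\D_a\bF\cap\G^1$ is nonempty, and all its elements satisfy \eqref{cond1} and \eqref{cond2}.

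(ii) If $g\in\G^2$ is real valued and satisfies \eqref{cond1} and \eqref{cond2}, then $g\in\D_a\bF$ for exactly one $\bF\in C(\Omega;\R^2)$.
\end{theorem}

\begin{proof}
(i) Data exist by \eqref{explicit}. Let $u$ solve \eqref{transport} with trace $g\in\G^1$. Then $v=e^{-h}u$ has trace $\gamma$ and solves
\begin{equation}\label{v}
Xv=f:=e^{-h}\,\theta\cdot\bF .
\end{equation}
The source $f$ has modes $\ge-1$, so $Tf$ has modes $\ge0$. Corollary \ref{C:nec} gives \eqref{cond1}. It also shows that $w-u=e^hTf$ has modes $\ge0$, so $u_{-1}=w_{-1}\in C^1(\Omega)$. The zeroth mode of \eqref{transport} therefore reads $2\re\partial w_{-1}+au_0=0$. Since $u_0$ is continuous on $\ol\Omega$ with trace $g_0$, we obtain \eqref{cond2}.

(ii) By Lemma \ref{L:B} and \eqref{cond1}, the series $V=\sum_{n\le-1}(\B\gamma)_n\theta^n$ belongs to $C(\ol\Omega;\W)$ and has trace $P\gamma$. Put $U=P(e^hV)\in C(\ol\Omega;\W)$. Because $e^h$ has modes $\ge0$, we have $P(e^hPq)=P(e^hq)$ for every $q$. Hence $U=Pw$ in $\Omega$ and $U=Pg$ on $\Gamma$.

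By \eqref{modes}, the modes of $(X+a)U$ with index $n\le-2$ are those of $(X+a)w=0$, and the modes with $n\ge1$ vanish. What remains is
\[
(X+a)U=\partial w_{-1}+\ol\theta\,(\partial w_{-2}+aw_{-1}).
\]
Define
\[
u_0=-\frac{2\re\partial w_{-1}}a,\qquad u=u_0+2\re U,\qquad\bF=2(\dbar u_0+\partial w_{-2}+aw_{-1}).
\]
Since $w_{-1},w_{-2}\in C^2(\Omega)$, we have $u_0\in C^1(\Omega)$ and $\bF\in C(\Omega;\R^2)$. By \eqref{cond2}, $u$ is continuous on $\ol\Omega\times\sph$, with trace $g_0+2\re Pg=g$. Finally,
\[
(X+a)u=\big(au_0+2\re\partial w_{-1}\big)+\re(\ol\theta\,\bF)=\theta\cdot\bF .
\]
Thus $g\in\D_a\bF$.

For uniqueness, let $\bF$ now be any field with $g\in\D_a\bF$, and let $v$ and $f$ be as in \eqref{v}. We may assume $0\in\Omega$. For $0<\rho<1$ and $\eta\in\R^2$, integration by parts along chords gives
\begin{equation}\label{parts}
\int_{\rho\Omega}fe^{-ix\cdot\eta}\,dx=i(\theta\cdot\eta)\int_{\rho\Omega}ve^{-ix\cdot\eta}\,dx+\int_{\rho\Gamma}ve^{-ix\cdot\eta}\,\theta\cdot\nu\,|dx| .
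\end{equation}
The left side has modes $\ge-1$. As $\rho\to1$, the right side converges uniformly in $\theta$, and the limit of its last term depends only on $g$.

Take two fields with data $g$, and let $u$, $v$, $\bF$ denote the differences of the corresponding objects. Then $(\theta\cdot\eta)\hat v(\eta,\theta)$ has modes $\ge-1$, where $\hat v=\int_\Omega ve^{-ix\cdot\eta}dx$. This means that
\[
\eta\,\hat v_n(\eta)+\ol\eta\,\hat v_{n-2}(\eta)=0,\qquad n\le-1 .
\]
For $\eta\ne0$ we get $|\hat v_n|=|\hat v_{n-2}|=\cdots$, and these numbers tend to zero by the Riemann--Lebesgue lemma. Hence $Pv=0$, and so $Pu=P(e^hPv)=0$. Being real, $u$ reduces to $u_0$. The zeroth mode of \eqref{transport} is then $au_0=0$. Therefore $u=0$ and $\bF=0$.
\end{proof}

\noindent\textbf{Remark.} The uniqueness proof also covers any competing field in $L^1(\Omega;\R^2)$ that satisfies \eqref{chord} on almost every chord. For such a field, integration along chords gives a solution in $L^1(\Omega\times\sph)$, and \eqref{parts} holds directly with $\rho=1$ for almost every $\theta$.

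\section{Can the data always be chosen in $C^\alpha(\Gamma;C^{1,\alpha}(\sph))$?}\label{S:reg}

Part (i) of both theorems in \cite{ST2} includes the assertion that $\D_a\bF$ meets $C^\alpha(\Gamma;C^{1,\alpha}(\sph))$. For $\bF\in C_0^{2,\alpha}$ this follows from \eqref{explicit}. For $\bF\in C_0^{1,\alpha}$ it can fail, which is why we used the larger class $\G^1$. The example below is not needed for the proofs above.

\begin{proposition}
Let $\Omega$ be the unit disc and let $a\in C_0^{2,\alpha}(\ol\Omega)$. Let $\chi\in C_c^\infty(\Omega)$ be nonnegative, with $\chi(0)>0$. Then $\bF=(\chi|x_2|^{1+\alpha},0)\in C_0^{1,\alpha}(\ol\Omega;\R^2)$ has no data in $C^\alpha(\Gamma;C^{1,\alpha}(\sph))$.
\end{proposition}

\begin{proof}
Suppose $g$ is such data. Then $e^{-Da}g$ lies in the same space. For small $p$ and $q$, the chord from $-e^{iq}$ to $e^{ip}$ has direction $\theta=e^{i(p+q)/2}$. On this chord the left side of \eqref{chord} is
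\[
K(p,q)=g(e^{ip},\theta)-[e^{-Da}g](-e^{iq},\theta).
\]
Let $\Delta_1,\Delta_2,\Delta_3$ be the forward differences in $(p,q)$ with steps $(\delta,0)$, $(0,\delta)$, $(\delta,-\delta)$. In the first term of $K$, the difference $\Delta_3$ moves only the boundary point, and $\Delta_2$ moves only $\theta$. So $\Delta_2^2\Delta_3$ of that term is $O(\delta^{1+\alpha}\delta^\alpha)$. The same holds for $\Delta_1^2\Delta_3$ of the second term. Hence
\begin{equation}\label{upper}
\Delta_1^2\Delta_2^2\Delta_3K=O(\delta^{1+2\alpha}).
\end{equation}

On the other hand, the right side of \eqref{chord} shows that, as $\delta\downarrow0$,
\[
\delta^{-1-\alpha}K(\delta y_1,\delta y_2)\to K_0(y)=\int_{-1}^1\omega(t)\,|\ell|^{1+\alpha}\,dt,\qquad\ell=\frac{(1+t)y_1-(1-t)y_2}2,
\]
where $\omega(t)=\chi(t,0)e^{-Da((t,0),(1,0))}$. In the quadrant $y_1>0>y_2$ we have $\ell>0$, and
\[
\partial_{y_1}^2\partial_{y_2}^2(\partial_{y_1}-\partial_{y_2})K_0
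=\frac{(\alpha+1)\alpha(\alpha-1)(\alpha-2)(\alpha-3)}{16}\int_{-1}^1\omega(t)(1-t^2)^2\ell^{\alpha-4}\,dt<0 .
\]
Thus $\delta^{-1-\alpha}\Delta_1^2\Delta_2^2\Delta_3K(\delta,-3\delta)$ converges to an average of this derivative over points of $[1,4]\times[-4,-1]$. The limit is negative, which contradicts \eqref{upper}.
\end{proof}

\end{document}
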